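\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\cz}{\operatorname{CZ}}

\begin{document}

\title{The McDuff--Siegel capacities of nonconvex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Siegel used rational curves with a local tangency constraint to define symplectic capacities $\gt_k$, and computed them for four-dimensional convex toric domains. We compute them for all four-dimensional monotone toric domains, hence for every concave and every dynamically convex toric domain in $\C^2$. We also show that the answer is unchanged by taking the product with $\C^N$.
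\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The capacity $\gt_k(X)$ of \cite{MS} is the least energy at which every admissible almost complex structure on $X$ has a rational curve with contact order $k$ to a local divisor. It is an elementary substitute for a capacity from symplectic field theory \cite{Siegel}, and its main use is to obstruct embeddings $X\times\C^N\hookrightarrow X'\times\C^N$. The main theorem of McDuff and Siegel \cite[Thm.~1.2.8]{MS} evaluates it on four-dimensional convex toric domains.

The closest related computations also assume convexity. Chaidez and Wormleighton \cite{CW} give lattice bounds for the SFT capacities of toric domains with convex moment image. Michala \cite{Mic} computes the variants of $\gt_k$ with a bounded number of ends, for four-dimensional convex toric domains. Nonconvex domains are better understood for capacities carried by a single Reeb orbit: see Gutt and Hutchings \cite{GH} for concave domains and Liang \cite{Lia} for four-dimensional monotone ones. On monotone toric domains in $\C^2$ all normalized capacities agree \cite{GHR}, which determines $\gt_1$.

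Convexity enters \cite{MS} because it makes the action of a Reeb orbit a function of its lattice class, so that an index inequality bounds the energy. Without convexity one class can occur at many places on the boundary, with unrelated actions, and one has to control where the curves end. We do this by making certain surfaces holomorphic and using positivity of intersections with them.

\subsection{Statement of main results}

For $\Om\subset\R^2_{\ge0}$ put $X_\Om=\{z\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Om\}$. For $Q=(x,y)$ write $\square_Q=[0,x]\times[0,y]$. We call $X_\Om$ \textbf{monotone} if $\Om$ is nonempty, compact and equal to the closure of its interior, and $\square_Q\subset\Om$ for all $Q\in\Om$. Convex and concave toric domains are monotone. So are dynamically convex toric domains \cite{GHR}.

The closure $\partial_+\Om$ of $\partial\Om\cap\R^2_{>0}$ is an arc. We order its points by $\preceq$, from the $y$-axis to the $x$-axis, and write $[P,P']$ for subarcs. Put
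\[
\ell_s(x,y)=x+sy,\qquad c=\min_{\partial_+\Om}\ell_1 .
\]
After exchanging the coordinates if necessary, we assume throughout that this minimum is attained at a point $P_0=(x_0,y_0)$ with $x_0\le y_0$. Call a point of $\partial_+\Om$ \textbf{high} if $y\ge c/2$ and \textbf{low} if $y\le c/2$. Define
\begin{align*}
z_k&=\min_{P}\ \ell_k(P),\\
n_s&=\min_{P\preceq P'}\ \max\Big\{\ell_{s-1}(P)+c,\ \max_{[P,P']}\ell_s,\ \ell_{s+1}(P')\Big\}\qquad(s=0,2,3,\dots),\\
n_1&=\min_{P\preceq P'}\ \max\Big\{2x(P)+y(P),\ \max_{[P,P']}\ell_1,\ \ell_{2}(P')\Big\},
\end{align*}
where $P$ ranges over high points and $P'$ over low points.

\begin{thm}\label{thm:main}
Let $X_\Om$ be a four-dimensional monotone toric domain. For all $k\ge1$ and $N\ge0$, the capacity $\gt_k(X_\Om\times\C^N)$ equals the least of the following numbers:
\begin{enumerate}
\item[(i)] $ic+jn_1$, for integers $i\ge0$, $j\ge1$ with $2i+3j=k+1$;
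\item[(ii)] $ic+n_s$, for integers $i,s\ge0$ with $2i+s=k-1$;
\item[(iii)] $z_k$.
\end{enumerate}
\end{thm}

We denote this least number by $G_k(\Om)$.

\begin{rmk}[The convex case]
The formula of McDuff and Siegel, in the form \cite[Cor.~1.3.1]{MS}, is the same minimum with the support function values $\|(0,1)\|^*_\Om$, $\|(1,s)\|^*_\Om$, $\|(0,k)\|^*_\Om$ in place of $c$, $n_s$, $z_k$. Thus the maximum of $\ell_s$ over the whole boundary is replaced by its maximum over a subarc, with a charge for each endpoint.
\end{rmk}

\begin{cor}\label{cor:limit}
Let $X$ be a four-dimensional monotone toric domain, and write $\gt_k=\gt_k(X)$. If $2\gt_2<3\gt_1$, then $X$ has the same $k$th capacity as the ellipsoid $E(\gt_1,\gt_2)$ for every $k\ne3$. In all cases
\[
\lim_{k\to\infty}\gt_k/k=\min\big(\gt_1/2,\ \gt_2/3\big).
\]
\end{cor}

\begin{rmk}[Scope]
We do not compute $\gt_k$ for star-shaped toric domains which are not monotone, nor for general nonconvex toric domains in higher dimensions. Our arguments use that the Reeb orbits in $S^3$ link nonnegatively.
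\end{rmk}

\subsection{Examples and applications}

Recall that $X_\Om$ is \textbf{concave} if $\R^2_{\ge0}\setminus\Om$ is convex. In that case put
\[
f_j=\min_{\partial_+\Om}\ell_j,\qquad c_2=\max\big(f_2,\ \min_{\partial_+\Om}(2x+y)\big).
\]
The numbers $c$ and $c_2$ are the first two Gutt--Hutchings capacities \cite{GH}.

\begin{thm}\label{thm:concave}
Let $X_\Om$ be a four-dimensional concave toric domain.
\begin{enumerate}
\item[(i)] If $2c_2\le3c$, then $\gt_k(X_\Om)=\min\{ic+jc_2: i,j\ge0,\ 2i+3j=k+1\}$.
\item[(ii)] If $2c_2>3c$, then $\gt_k(X_\Om)=\max\{f_j+ic: i\ge0,\ j\ge1,\ 2i+j=k\}$.
\end{enumerate}
\end{thm}

\begin{example}
By Ramos \cite{Ram}, the interior of the Lagrangian bidisk is symplectomorphic to the interior of a concave toric domain with $c=4$ and $c_2=3\sqrt3$. So all its capacities $\gt_k$ equal those of $E(4,3\sqrt3)$.
\end{example}

\begin{example}
Let $X=B^4(b)\cup(\C\times B^2(w))$ with $w\le b/2$. Exhausting the interior by concave domains gives $\gt_k(X\times\C^N)=\gt_k(E(b,b+w))$. Since $\gt_k(B^2(1)\times\C^{N+1})=k$, an embedding $B^2(1)\times\C^{N+1}\hookrightarrow X\times\C^N$ forces $b\ge2$ and $b+w\ge3$. For $w=0$ this is the bound of Hind and Kerman \cite{HK}. The Gutt--Hutchings capacities give only $b\ge2$.
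\end{example}

The next family is neither convex nor concave. As $w\to0$ the formula becomes the one for polydisks in \cite[Thm.~1.3.4]{MS}.

\begin{thm}\label{thm:poly}
If $0<w<h$ and $w+h\le\min(a,b)$, then
\[
\gt_k\big(P(a,h)\cup P(w,b)\big)=\min\big(w+kh,\ a+\lceil\tfrac{k-1}2\rceil h+\lfloor\tfrac{k-1}2\rfloor w\big).
\]
\end{thm}

Here is the plan of the proof of Theorem~\ref{thm:main}. For the lower bound (\S\ref{sec:lower}) we stretch the neck along a small convex toric domain inside $X_\Om$, keeping up to three radial cylinders holomorphic. The index inequality of \cite{MS} applies in the small domain, and linking numbers carry it to the outer boundary. For the upper bound (\S\ref{sec:upper}) we put a domain containing $X_\Om$ into a very large Hirzebruch surface and stretch a closed curve. The area of this curve is irrelevant: we bound the actions of the relevant ends using three holomorphic planes in the complement.

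Two of the underlying ideas are borrowed. Linking with holomorphic cylinders over Reeb orbits is used in \cite{HS,Mom,HRWY}. Cieliebak and Mohnke \cite{CM2} exploit the fact that, in genus zero, different ends of the constrained component lead to disjoint parts of a building. Upper bounds from closed surfaces appear in \cite{CW,MS}, and curves are obtained by stretching from a larger domain in \cite{Mic}.

\section{Preliminaries}

\subsection{Curves with a local tangency constraint}\label{ss:curves}

All curves have genus zero and are asymptotically cylindrical in the relevant completion. Let $W$ be a Liouville domain with nondegenerate boundary, and let $D$ be a local symplectic divisor at an interior point $p$. Consider admissible $J$ which are integrable near $p$ and preserve $D$. A \textbf{$k$-configuration} is a finite list of nonconstant irreducible $J$-curves, each with a marked point of contact order at least $k_i\ge1$ to $D$ at $p$, where $\sum k_i\ge k$. Then $\gt_k(W)$ is the supremum over $J$ of the least total energy of a $k$-configuration \cite[Rmk.~3.1.2]{MS}. For other symplectic manifolds one takes the supremum over embedded $W$.

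We use SFT compactness \cite{BEHWZ} and the following known facts.

\begin{enumerate}
\item[(F1)] The capacity $\gt_k$ is independent of $(p,D)$, monotone under embeddings, and scales like area. In particular it is $C^0$-continuous on star-shaped domains. Also $\gt_k(W\times\C^N)\ge\gt_k(W)$ \cite[Thm.~1.2.2, Prop.~3.6.1]{MS}.
\item[(F2)] In an SFT limit of curves with contact order $k$, either the marked point lies on a nonconstant component with contact order at least $k$, or the components adjacent to the ghost tree containing it form a $k$-configuration \cite[Lem.~7.2]{CM1}, \cite[\S2.2]{MS}.
\item[(F3)] For $M$ closed and semipositive and $c_1(A)=k+1$, the count $N_{M,A}$ of spheres in class $A$ with contact order $k$ is independent of $p$, $D$ and generic $J$. If $\dim M=4$ and $A$ is represented by a symplectically immersed sphere with positive transverse double points, then $N_{M,A}>0$ \cite[\S\S2.2--2.3]{MScount}.
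\item[(F4)] Let $X'$ be a four-dimensional convex toric domain, fully rounded up to some action bound as in \cite[\S4.1]{MS}. Below that bound its Reeb orbits have classes $u\in\Z^2_{\ge0}\setminus\{0\}$; write $|u|=u_1+u_2$. For generic $J$, the ends of a possibly multiply covered curve with contact order $k$ satisfy $\sum(|u|+1)\ge k+1$. If all of them have $u_1=0$, then $\sum u_2\ge k$. See \cite[Lemmas~4.2.2 and 5.1.2, and the proof of Lemma~4.2.3]{MS}.
\end{enumerate}

\subsection{Reeb orbits and linking}\label{ss:orbits}

Suppose $\partial_+\Om$ is smooth. We say that it has \textbf{slope} $\mu\in[0,\infty]$ at $P$ if its outward \emph{normal} there is proportional to $(1,\mu)$. Thus horizontal segments have slope $\infty$ and vertical ones have slope $0$.

An integer outward normal $v$ at $P$ gives a circle of Reeb orbits $(v,P)$ of \textbf{class} $v$. There are also the \textbf{axis orbits}, of classes $(0,m)$ and $(m,0)$, over the first and last points of $\partial_+\Om$. In all cases the action is $\A(v,P)=\langle v,P\rangle$. We identify star-shaped hypersurfaces radially with $S^3$. Then
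\begin{equation}\label{eq:lk}
\operatorname{lk}\big((v,P),(v',P')\big)=v_2v_1'\qquad\text{if }P\prec P'.
\end{equation}

Given an action bound and finitely many orbits on distinct tori, the usual Morse--Bott perturbation \cite{Bou} makes the boundary nondegenerate and keeps the given orbits. (One first perturbs $\Om$ to make the relevant tori Morse--Bott.) Afterwards every orbit below the action bound is one of the above knots, with nearly the same action. An orbit off the axes has Conley--Zehnder index $-1$, $0$ or $1$ in the framing of its torus. Hence $\cz\ge2|v|-1$ in the global trivialization.

A \textbf{profile} is a polygonal path with $x$ nondecreasing and $y$ nonincreasing. We allow edges of length zero, with prescribed slopes. Its \textbf{lift} is the path of pairs $(P,\mu)$ obtained by running along the edges and, at each vertex, letting $\mu$ move monotonically from the incoming to the outgoing slope. We order the lift by $\prec$. An \textbf{orbit} of the profile is a point $(P,\mu)$ of the lift together with $v\in\Z^2_{>0}$ such that $v_2/v_1=\mu$. If the profile ends on the axes, we also include the axis orbits, as the first and last orbits.

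We \textbf{round} a profile by lengthening its edges of length zero, tilting its horizontal and vertical edges, and smoothing its corners. The result is a smooth curve with slopes in $(0,\infty)$ whose lift is close to that of the profile. If the rounding is close enough, each Reeb orbit with $|v|$ below a given bound is close to an orbit of the profile of the same class.

\subsection{The numbers $n_s$ and $z_k$}

\begin{lemma}\label{lem:basic}
The minima defining $z_k$, and $n_s$ for $s\ne1$, are attained with $P_0\preceq P$. The minimum defining $n_1$ is attained with $P\preceq P_0\preceq P'$. Moreover $n_0$ is the minimum of $\ell_1$ over low points, and
\[
z_k\ge\tfrac{k+1}2c,\qquad n_s\ge\tfrac{s+2}2c\quad(s\ne1),\qquad n_1\ge c.
\]
\end{lemma}

\begin{proof}
The point $P_0$ is high, and $P_0\preceq P'$ for every low $P'$. For $m\ge1$ the identity $\ell_m=\ell_1+(m-1)y$ shows that $\ell_m(P)\ge\ell_m(P_0)$ if $P\preceq P_0$, and that $\ell_m(P)\ge(m+1)c/2$ if $P$ is high. This handles $z_k$ and $s\ge2$. For $s=0$ take $P=P_0$ and note that $\ell_{-1}(P_0)+c=2x_0\le c$. For $s=1$ and $P_0\preceq P$, both $2x_0+y_0$ and $\max_{[P_0,P]}\ell_1$ are at most $x(P)+c\le2x(P)+y(P)$. So $P$ may be replaced by $P_0$.
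\end{proof}

\section{Barriers and lower bounds}\label{sec:lower}

In this section we prove $\gt_k(X_\Om)\ge G_k(\Om)$. In \S\ref{ss:barrier} we reduce lower bounds to inequalities about orbits of a profile. In \S\S\ref{ss:round}--\ref{ss:teeth} we verify these for model regions, and in \S\ref{ss:choose} we find a suitable model inside $\Om$. We scale so that $c=1$. Thus $\Om$ contains the triangle $\{\ell_1\le1\}$.

\subsection{Barriers}\label{ss:barrier}

Let $\Pi$ be the region under a profile from the $y$-axis to the $x$-axis. We always let the first edge have slope $\infty$ and the last slope $0$, adding edges of length zero if needed. We assume that every normal in the lift pairs positively with its base point, so that an action bound also bounds the classes of orbits.

A \textbf{barrier} is a nonempty sequence $\tau_1\prec\dots\prec\tau_r$ in the lift, lying over vertices, with irrational slopes $\mu_1>\dots>\mu_r$. A finite collection of orbits, with repetitions allowed, \textbf{dominates} $u\in\Z^2_{\ge0}\setminus\{0\}$ if
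\begin{equation}\label{eq:dom}
\sum_{\text{orbits}\,\prec\,\tau_a}v_2+\mu_a\sum_{\text{orbits}\,\succ\,\tau_a}v_1\ \ge\ \max(u_2,\mu_au_1)\qquad(a=1,\dots,r).
\end{equation}
Fix $G>0$. Let $\nu(u)$ be the least total action of a collection which dominates $u$ and has action at most $G$, with $\nu(u)=\infty$ if there is none. A \textbf{word} is a list $u^1,\dots,u^q$ in $\Z^2_{\ge0}\setminus\{0\}$ with $\sum(|u^i|+1)\ge k+1$ and with $u^i_1>0$ for some $i$.

\begin{prop}\label{prop:barrier}
If $\nu(0,k)\ge G$, and $\sum\nu(u^i)\ge G$ for every word, then $\gt_k(X_\Pi)\ge G$.
\end{prop}

\begin{proof}
Suppose $\gt_k(X_\Pi)<G'<G$. Round the profile closely enough that the resulting domain $X$ has $\gt_k(X)<G'$. We also require every collection of Reeb orbits of action at most $G'$ to correspond to a collection of orbits of the profile of action less than $G$, with the same classes and the same positions relative to the $\tau_a$. We now regard $\tau_a$ as a point of the rounded curve with slope $\mu_a$ and nonzero curvature.

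Since the $\mu_a$ decrease, there is a convex toric domain $X'$ whose boundary has slope $\mu_a$ on the ray through $\tau_a$ for every $a$. Indeed, take a polygon with these slopes and with vertices on intermediate rays. Shrink it so that $X'\subset\operatorname{Int}X$, and fully round it up to action $G$, keeping the slopes on those rays.

Only finitely many classes occur below action $G$ on $\partial X$ and $\partial X'$. Move each $\tau_a$ slightly, adjusting $X'$ accordingly, so that $\mu_a$ becomes a rational number of very large height. If the change is small enough, then for the finitely many relevant classes the new inequalities \eqref{eq:dom} imply the old ones. On the $a$th ray there is now a knot $\beta_a\subset S^3$ which is a Reeb orbit of both $\partial X$ and $\partial X'$, of action greater than $G$ in both. Make the two boundaries nondegenerate, keeping these orbits.

The radial cylinders over the $\beta_a$ are disjoint symplectic surfaces in $X\setminus X'$, and are trivial cylinders near its boundary. Choose an admissible almost complex structure on $X\setminus X'$ which makes them holomorphic. Put $p$ in $X'$, choose a generic structure on $X'$, and stretch the neck along $\partial X'$. For every neck length there is a $k$-configuration of energy at most $G'$. A subsequence converges to a list of buildings, whose bottom levels contain a $k$-configuration by (F2). Let $u^1,\dots,u^q$ be the classes of its ends.

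Delete the bottom levels, and let $B_i$ be the connected part of what remains that is attached to the $i$th end. The $B_i$ are distinct, because the buildings have genus zero. So the collections $\Gamma_i$ of their top ends have total action at most $G'$.

All orbits in the buildings have action at most $G'$, so none covers $\beta_a$. Apply positivity of intersections with the cylinder over $\beta_a$ in every level of $B_i$. It shows that $\operatorname{lk}(\Gamma_i,\beta_a)$ is at least the sum of the linking numbers of $\beta_a$ with the bottom ends of $B_i$. These are all nonnegative. If $\beta_a$ has class $m(1,\mu_a)$, then by \eqref{eq:lk} and the convexity of $X'$ the end of class $u^i$ contributes $m\max(u^i_2,\mu_au^i_1)$. Hence $\Gamma_i$ dominates $u^i$.

By (F4), either $u^1,\dots,u^q$ is a word, or $\sum u^i_2\ge k$ and the union of the $\Gamma_i$ dominates $(0,k)$. Both contradict the hypotheses.
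\end{proof}

Our barriers have slopes $1/\eps$, $j-\eps$, $1+\eps$ or $\eps$, where $j\ge1$ is an integer and $\eps$ is irrational and small in terms of $\Pi$ and $G$. Write $\alpha$ and $\beta$ for the first and second sums in \eqref{eq:dom}. They are bounded integers, so \eqref{eq:dom} gives
\begin{equation}\label{eq:rules}
\begin{array}{ll}
\text{slope }1/\eps:& u_1\le\beta;\\
\text{slope }j-\eps:& ju_1\le\alpha+j\beta\ \text{ and }\ u_2\le\alpha+j\beta,\ \text{ the latter strict if }\beta>0;\\
\text{slope }1+\eps:& u_2\le\alpha+\beta\ \text{ and }\ u_1\le\alpha+\beta,\ \text{ the latter strict if }\alpha>0;\\
\text{slope }\eps:& u_2\le\alpha.
\end{array}
\end{equation}
Moreover no relevant orbit off the axes has slope below $\eps$, above $1/\eps$, or at a nonzero distance less than $\eps$ from an integer. For a collection $\sL$ of orbits we write $\sL_1=\sum v_1$ and $\sL_2=\sum v_2$.

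\subsection{Models near the ball}\label{ss:round}

For $1\le t\le3/2$ put $\rho_t(w)=\min\{i+jt: i,j\in\Z_{\ge0},\ 2i+3j\ge w\}$. This function is subadditive and nondecreasing. Its values at $w=2,3,4$ are $1,t,2$, and $\rho_t(w+3)=\rho_t(w)+t$ for $w\ge2$. Thus $\rho_t(k+1)=\gt_k(E(1,t))$ by \cite[Thm.~1.3.2]{MS}.

\begin{lemma}\label{lem:round}
We have $\gt_k(X_\Om)\ge\rho_t(k+1)$ for $t=\min(n_1,3/2)$.
\end{lemma}

\begin{proof}
If $n_1=1$, use the inscribed unit ball. Otherwise it suffices to treat each $t$ with $1<t<\min(n_1,3/2)$.

We claim there is $Q\in\partial_+\Om$, off the axes, such that $\ell_1(Q)>t$, all points $\preceq Q$ have $x+2y>t$, and all points $\succeq Q$ have $2x+y>t$. Boundary points with $2x+y\le t$ have $y>1/2$, and those with $x+2y\le t$ have $y<1/2$. If both kinds exist, take the last of the first kind and the first of the second. Since $n_1>t$, there is a suitable $Q$ between them. If one kind does not exist, take $Q$ near the corresponding end of $\partial_+\Om$.

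This property of $Q$ is symmetric in $x$ and $y$, so there are two cases.
\begin{enumerate}
\item[(a)] $x(Q)>1$. Choose $0<g<t-1$ with $(t-g,g)\in\square_Q$. Take the profile with vertices
$(0,1)$, $(2-t,t-1)$, $(t-2g,g)$, $(t-g,g)$, $(t-g,0)$.
\item[(b)] $x(Q),y(Q)\le1$. Choose $(x,y)\in\square_Q$ with $x+y=t$ and $x,y<1$. Take the profile with vertices
$(0,1)$, $(1-y,y)$, $(x,y)$, $(x,1-x)$, $(1,0)$.
\end{enumerate}
In both cases $\Pi\subset\Om$. Use the barrier with slope $1+\eps$ at the second vertex and $1-\eps$ at the fourth. It divides a collection dominating $u$ into three consecutive parts $\sL,\sM,\sR$. We have $\A(\sL)=\sL_2$ and $\A(\sR)\ge\sR_1$. If $\sM\neq\varnothing$, we also have
\[
\A(\sM)\ge\min(\sM_1,\sM_2)+t-1 .
\]
In case (a) this holds because each orbit of $\sM$ has action at least $v_1-1+t$: either $v_2>v_1$ and $\ell_2\ge t$ at its base point, or $v_2\ge v_1$ and $\ell_1=t$ there. In case (b), let $V,V'$ be the second and fourth vertices. They lie on $\{\ell_1=1\}$ and differ by $(t-1)(1,-1)$. The action of each orbit of $\sM$ is at least both $\langle v,V\rangle$ and $\langle v,V'\rangle$, and exceeds one of them by at least $t-1$. Summing gives the inequality.

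Put $m=\sL_2+\min(\sM_1,\sM_2)+\sR_1$. By \eqref{eq:rules}, $u_1,u_2\le m$. If $\sM\ne\varnothing$, the total action is at least $m-1+t\ge\rho_t(2m+1)$. If $\sM=\varnothing$, then $|u|\le2m-1$ by \eqref{eq:rules}, and the action is at least $m\ge\rho_t(2m)$. So $\nu(u)\ge\rho_t(|u|+1)$, and Proposition~\ref{prop:barrier} applies.
\end{proof}

If $n_1\le3/2$ and $k\ne1,3$, then $\rho_{n_1}(k+1)$ is one of the numbers in Theorem~\ref{thm:main}(i), so the lower bound is proved. In all other cases Lemma~\ref{lem:round} gives $\gt_k(X_\Om)\ge(k+1)/2$. It therefore remains to prove that
\begin{equation}\label{eq:goal}
\gt_k(X_\Om)\ge G\qquad\text{whenever}\qquad\tfrac{k+1}2<G<G_k(\Om).
\end{equation}

\subsection{Models with teeth}\label{ss:teeth}

For the rest of the section fix $G$ as in \eqref{eq:goal}. Note that $G<z_k\le\ell_k(P_0)\le k$, so $k\ge2$. Put
\[
T=G-\tfrac{k+1}2>0,\qquad t_j=T+\tfrac{j+1}2,\qquad e(u)=\nu(u)-\tfrac{|u|+1}2 .
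\]
The hypotheses of Proposition~\ref{prop:barrier} become
\begin{enumerate}
\item[(W1)] $e(0,k)\ge T$;
\item[(W2)] $\sum e(u^i)+\sigma/2\ge T$ for every word, where $\sigma=\sum(|u^i|+1)-(k+1)\ge0$.
\end{enumerate}

For $1/2\le h\le1$ put $\theta=h-1/2$ and
\[
H_h=\{y\ge h\}\cap\big(\{\ell_1\le1\}\cup\{\ell_k\le G\}\big).
\]
All such sets are taken inside $\R^2_{\ge0}$. Since $z_k>G$, we have $H_h\subset\Om$. Suppose $Q$ has height $h$, with $\ell_1(Q)\ge1$ and $\ell_k(Q)\ge G$. Then the profile of $H_h\cup\square_Q$ runs from $(0,1)$ to $Q$ with slopes $\infty,1,k,\infty$. An orbit $(v,P)$ on this part, including those at $Q$, has action at least $\ell_{v_2}(P)$. Therefore
\begin{equation}\label{eq:head}
\A(v,P)\ge v_2h+1-h,\qquad \A(v,P)\ge\min(v_2,k)\,G/k .
\end{equation}

\begin{lemma}[One tooth]\label{lem:one}
Let $Q=(x,h)$ with $x\ge1/2$ and $\ell_k(Q)\ge G$, and let $1\le t\le x+h$. The region $\Pi=H_h\cup\square_Q\cup\{\ell_1\le t,\ y\le h\}$ has a barrier for which {\rm(W1)} holds and
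\begin{gather*}
e(0,m)\ge(m-1)\theta,\qquad e(m,0)\ge\max(t,x)-1+(m-1)(x-\tfrac12),\\
e(u)\ge x+h-\tfrac32+(u_1-1)(x-\tfrac12)+(u_2-1)\theta .
\end{gather*}
\end{lemma}

\begin{proof}
Take slopes $1/\eps$ and $\eps$ at $Q$. In a collection dominating $u$, the orbits at or before $Q$ have $\sum v_2\ge u_2$. With \eqref{eq:head} this gives (W1) and the first estimate. The orbits at or after $Q$ have $\sum v_1\ge u_1$, and each has action at least $\max(t,x)+(v_1-1)x$. This gives the second estimate. Finally, orbits before, at and after $Q$ have action at least $v_2h$, $v_1x+v_2h$ and $v_1x$ respectively. So $\nu(u)\ge u_1x+u_2h$, which is the third estimate.
\end{proof}

\begin{lemma}[Two teeth]\label{lem:two}
Let $1\le j\le k$ and $0<g\le1/2\le h<1$, with $T\ge(j-1)\theta$. Put
\begin{gather*}
Q^+=(t_j+1-(j+1)h,\ h),\qquad Q^-=(t_j-(j-1)g,\ g),\\
\Pi=H_h\cup\square_{Q^+}\cup\{\ell_j\le t_j,\ g\le y\le h\}\cup\square_{Q^-},
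\end{gather*}
where $\square_{Q^+}$ may be omitted if $T=(j-1)\theta$. Then $\Pi$ has a barrier for which {\rm(W1)} holds and
\[
e(0,m)\ge\min(T,(m-1)\theta),\qquad e(m,jm)\ge\min(T,mT-\theta),
\]
while $e(u)\ge T$ for all other $u$.
\end{lemma}

\begin{proof}
We have $x(Q^+)\le T+1\le x(Q^-)$. After $Q^+$ the profile has slopes $0,j,\infty,0$. Its edge of slope $j$, possibly of length zero, lies in $\{\ell_j\ge t_j,\ g\le y\le h\}$. If $\square_{Q^+}$ is omitted, then $j\ge2$ and the whole profile has slopes $\infty,1,j,\infty,0$.

Let $\tau_1$ have slope $1/\eps$ at $Q^+$, or at $(0,1)$ if $\square_{Q^+}$ is omitted. Let $\tau_2$ have slope $j-\eps$ at the initial vertex of the edge of slope $j$ just described. Let $\tau_3$ have slope $\eps$ at $Q^-$. Divide a collection dominating $u$ into the parts $\sL$ before $\tau_2$ and $\sR$ after it.

Put $\xi=t_j-jh$, so that $Q^+=(\xi+1-h,h)$. The hypothesis $T\ge(j-1)\theta$ says that $\xi\ge1-h$. For an orbit of $\sL$, put $\hat v=0$ if it precedes $\tau_1$ and $\hat v=v_1$ otherwise, and let $\hat\sL=\sum\hat v$. We claim:
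\begin{enumerate}
\item[$(*)$] Each orbit of $\sL$ has action at least $\hat v\xi+v_2h$. Either its action exceeds this by at least $1-h$, or $v_2<j\hat v$.
\end{enumerate}
Before $\tau_1$ this is \eqref{eq:head}, and at $Q^+$ it is immediate. The other orbits have $v_2<jv_1$ and lie where $\ell_j\ge t_j$ and $y\le h$. Their action is $v_1\ell_j-(jv_1-v_2)y\ge v_1\xi+v_2h$. The only exceptions occur when $\square_{Q^+}$ is omitted, at $(0,1)$ or on the edge of slope $1$. There $\xi=1-h$, $v_2\ge\hat v$, and the action is $v_2=\hat v\xi+v_2h+(v_2-\hat v)(1-h)$. So $(*)$ holds there too.

\emph{Suppose $\sR=\varnothing$.} Then $\hat\sL\ge u_1$ and $\sL_2\ge\max(u_2,ju_1)$ by \eqref{eq:rules}. If no orbit has the extra action $1-h$, then $\sL_2<j\hat\sL$, so $\hat\sL\ge u_1+1$. In either case
\begin{equation}\label{eq:leftonly}
\A(\sL)\ge u_1\xi+\sL_2h+1-h=\tfrac12(u_1+\sL_2+1)+u_1T+(\sL_2-ju_1-1)\theta .
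\end{equation}
Since $\theta\le1/2$, this gives all three stated estimates for such collections. Also $\xi+kh\ge G$, so every orbit of $\sL$ satisfies the second inequality in \eqref{eq:head}. Hence $\A(\sL)\ge G$ when $u=(0,k)$.

\emph{Suppose $\sR\ne\varnothing$.} Put $n=\max(0,u_1-\sR_1)$. By \eqref{eq:rules}, $n\le\min(\hat\sL,\sL_2)$. So
\begin{equation}\label{eq:left}
\A(\sL)\ge n(1-h)+\sL_2h=\tfrac12(n+\sL_2)+(\sL_2-n)\theta .
\end{equation}
Put $\delta=\max(0,j\sR_1-1-\sR_2)$. The inequalities at $\tau_2$ and $\tau_3$ give $u_2+1\le\sL_2+j\sR_1-\delta$.

Every orbit of $\sR$ has action at least $t_jv_1+(v_2-jv_1)g$. If $v_2<jv_1$, its action equals $\langle v,Q^-\rangle$, which is larger than this by at least $g$. Hence $\A(\sR)\ge t_j\sR_1-\delta g$. The total action is therefore at least
\[
\tfrac12\big(n+\sL_2+(j+1)\sR_1-\delta\big)+\sR_1T\ \ge\ \tfrac12(|u|+1)+T.\qedhere
\]
\end{proof}

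When $j=1$ and $T$ is small, we need to improve the estimate for $e(1,1)$.

\begin{lemma}[An enlarged lower tooth]\label{lem:three}
Suppose $h<1$ and $T<2\theta$. Put $t'=(3+T)/2$ and let $0<g<t'-1$. Put $Q^+=(t_1+1-2h,h)$, $Q^-=(t'-g,g)$ and
\[
\Pi=H_h\cup\square_{Q^+}\cup\{\ell_1\le t_1,\ y\le h\}\cup\{\ell_2\le t',\ g\le y\le h\}\cup\square_{Q^-}.
\]
Then $\Pi$ has a barrier for which
\begin{equation}\label{eq:parity}
e(0,1)\ge0,\qquad e(u)\ge T/2\ \text{ for $|u|$ even},\qquad e(u)\ge T\ \text{ for $|u|$ odd, }u\ne(0,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $g<h$, $t_1<t'$ and $x(Q^+)<1<x(Q^-)$. The profile has slopes $0,1,2,\infty$ between $Q^+$ and $Q^-$, and $0,1,0$ after $Q^-$. Take $\tau_1$ of slope $1/\eps$ at $Q^+$, $\tau_2$ of slope $1+\eps$ between the next edges of slopes $1$ and $2$, and $\tau_3$ of slope $\eps$ at $Q^-$. Use the notation of the previous proof with $j=1$. Then $(*)$ holds with the last alternative replaced by $v_2\le\hat v$.

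Suppose $\sR=\varnothing$. Now \eqref{eq:rules} gives $\hat\sL\ge u_1$ and $\sL_2\ge\max(u_2,u_1+1)$. If no orbit has the extra action, then $\hat\sL\ge\sL_2\ge u_1+1$. So \eqref{eq:leftonly} still holds. It implies \eqref{eq:parity} for these collections, since $\theta>T/2$.

Suppose $\sR\ne\varnothing$. Then \eqref{eq:left} holds, with $\sL_2\ge n$. An orbit after $\tau_3$ has action at least $t_1+v_1-1$. An orbit between $\tau_2$ and $\tau_3$ has action at least $t'+v_1-1$, since it either lies at $Q^-$, or has $v_2>v_1$ and lies where $\ell_1\ge1$ and $\ell_2\ge t'$.

If all of $\sR$ follows $\tau_3$, then $|u|\le n+\sL_2+\sR_1$ and $\A(\sR)\ge T+\sR_1$. So the total action is at least $T+(|u|+1)/2$. Otherwise $\A(\sR)\ge t'+\sR_1-1$, and the total action exceeds $(|u|+1)/2$ by at least
\[
\tfrac12T+(\sL_2-n)\theta+\tfrac12(n+\sL_2+2\sR_1-|u|).
\]
Both brackets are nonnegative integers by \eqref{eq:rules}. If $|u|$ is odd they cannot both vanish, so the expression is then at least $T$.
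\end{proof}

\subsection{Finding a model inside $\Om$}\label{ss:choose}

We now prove \eqref{eq:goal}. Call a point of $\partial_+\Om$ \textbf{$j$-cheap} if $\ell_j\le t_j$ there. No high point is $k$-cheap, because $z_k>G=t_k$. At height $1/2$ the difference $\ell_j-t_j$ is independent of $j$, so no point of that height is $j$-cheap for any $j$. Fix $O\in\partial_+\Om$ of height $1/2$, and consider the statements
\begin{enumerate}
\item[$(A_j)$] there is a $j$-cheap high point $P$ with $\ell_{j+1}\le t_j+1$ on $[P,O]$;
\item[$(B_j)$] there is a $j$-cheap low point $P'$ with $\ell_{j-1}\le t_j$ on $[O,P']$.
\end{enumerate}

For $1\le j\le k$ with $j\equiv k\pmod2$, the inequality $G<G_k(\Om)$ gives $n_{j-1}>t_j$. For $j=1$ this rules out all $1$-cheap low points, by Lemma~\ref{lem:basic}. For $j\ge3$ it shows that $(A_{j-2})$ and $(B_j)$ cannot both hold. The same is true for $j=2$, using the pair $(P_0,P')$ in the definition of $n_1$. Indeed $2x_0+y_0\le3/2$, and if $P_0\preceq P$ then $\ell_1\le x(P)+1\le t_2$ on $[P_0,P]$.

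Since $(A_k)$ fails, there is a least $j\ge0$ with $j\equiv k\pmod 2$ for which $(A_j)$ fails. If $j\ge1$, then $(B_j)$ fails as well.

\medskip\noindent\emph{The case $j=0$.}
Here $k$ is even. Since $P_0$ is $0$-cheap, some point of $[P_0,O]$ has $\ell_1>T+3/2$. Let $h$ be its height and put $x=T+3/2-h\ge T+1/2$. Apply Lemma~\ref{lem:one} with $t=1$; its model lies in $\Om$. We get $e\ge0$ everywhere, $e(1,0)\ge T-\theta$, $e(0,m)\ge\theta$ for $m\ge2$, and $e(u)\ge T$ for all $u\neq(1,0)$ with $u_1>0$. This proves (W2) unless the word consists of copies of $(1,0)$ and $(0,1)$. In that case $\sigma$ is odd, and (W2) follows from $T-\theta+1/2\ge T$.

\medskip\noindent\emph{The case $j\ge1$.}
We first show that $\Om$ contains a model as in Lemma~\ref{lem:two}. There is a point $R\succeq O$, off the axis, with $\ell_{j-1}(R)>t_j$ and $\ell_j\ge t_j$ on $[O,R]$. To see this, apply the failure of $(B_j)$ to the first $j$-cheap low point. If there is no such point, take $R$ near the $x$-axis. Put $g=y(R)$.

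If no high point is $j$-cheap, then $1+(j-1)y_0>t_j$. So $j\ge2$, and $h=1/2+T/(j-1)$ is less than $1$. The model without $\square_{Q^+}$ then lies in $\Om$.

Otherwise let $P$ be the last $j$-cheap high point. Then $P_0\preceq P$, and $\ell_j\ge t_j$ on $[P,O]$. Since $(A_j)$ fails, some point of $[P,O]$ has $\ell_{j+1}>t_j+1$. Let $h$ be its height, decreased slightly if it equals $1$. We have $t_j\ge\ell_j(P)\ge1+(j-1)h$, that is, $T\ge(j-1)\theta$. The model with $\square_{Q^+}$ lies in $\Om$.

It remains to check (W2), or to enlarge the model when this is not possible.

\smallskip
(1) \emph{Suppose $j$ is even or $T\ge2\theta$.} This covers all $j\ge2$. Then $T\ge\theta$, so $e\ge0$, and $e(u)\ge T$ whenever $u_1>0$ and $u\ne(1,j)$. We may thus assume that the word consists of $r\ge1$ copies of $(1,j)$, each with $e\ge T-\theta$, and of vectors $(0,m)$. If $\sigma\ge1$ or some $m\ge2$, we gain the missing $\theta$. Otherwise $j+1\equiv k+1\equiv rj\pmod2$. Then $j$ is odd and $r$ is even, and $2(T-\theta)\ge T$.

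\smallskip
(2) \emph{Suppose $j=1$ and $k=3$.} Here $G=T+2$. Lemma~\ref{lem:two} gives $\nu\ge1$ everywhere. If $u_1>0$ it gives $\nu(u)\ge T+1$, and $\nu(u)\ge T+2$ when also $|u|\ge3$. A word has either at least two letters, or a single letter with $|u|\ge3$. So (W2) holds.

\smallskip
(3) \emph{Suppose $j=1$, $k\ge5$ and $T<2\theta$.} The number $(k-5)/2+2n_1$ occurs in Theorem~\ref{thm:main}(i), so it exceeds $G$. Thus $n_1>t'=(3+T)/2$.

Let $P$ be the last $1$-cheap high point, as above. All points $\succeq P$ have $\ell_1\ge t_1$, so the high ones among them have $\ell_2\ge t'$. On $[P_0,P]$ we have $\ell_1\le x(P)+1\le t_1-h+1<t'$. Apply $n_1>t'$ to the pair formed by $P_0$ and the first low point with $\ell_2\le t'$. We obtain $Q\succ P$, off the axis, with
\[
\ell_1(Q)>t',\qquad \ell_2\ge t'\ \text{ on }[P,Q].
\]
If no low point has $\ell_2\le t'$, any $Q$ near the $x$-axis has these properties.

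If $x(Q)>1$, choose $0<g<t'-1$ with $(t'-g,g)\in\square_Q$. Then the model of Lemma~\ref{lem:three} lies in $\Om$. If $x(Q)\le1$, apply Lemma~\ref{lem:one} to the point $(x(Q),t'-x(Q))$, with $t=t_1$. Both coordinates of this point lie in $[(1+T)/2,1]$. So the hypotheses of that lemma hold, its model lies in $\Om$, and its estimates imply \eqref{eq:parity}.

In both cases \eqref{eq:parity} holds. It gives (W1), because $k$ is odd. It also gives (W2), unless the word has exactly one letter other than $(0,1)$ and that letter has $|u|$ even. In that case $\sigma$ is odd, and $T/2+1/2\ge T$.

\smallskip
This proves \eqref{eq:goal}. By (F1) we conclude that $\gt_k(X_\Om\times\C^N)\ge G_k(\Om)$.

\section{Constructing curves from Hirzebruch surfaces}\label{sec:upper}

In this section we show that each number in Theorem~\ref{thm:main} is an upper bound. Let $\F_0=S^2\times S^2$, and let $\F_1$ be the one-point blowup of $\C P^2$, with exceptional curve $E$. Both carry monotone K\"ahler forms $\omega$. Let $F$ be the fiber class of $\F_r$. For $s\equiv r\pmod2$, let $S_s$ be the class with $S_s\cdot F=1$ and $S_s^2=s$, so that $c_1(S_s)=s+2$.

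For $s,i\ge0$ the class $S_s+iF$ is represented by a smooth holomorphic section. For $j\ge1$ the class $jS_1+iF$ is represented by a symplectically immersed sphere with positive transverse double points: take $j$ generic lines and $i$ generic fibers, and smooth the nodes along a spanning tree. So $N_{\F_r,A}>0$ for all these classes $A$, by (F3).

\subsection{A criterion for upper bounds}

Let a star-shaped domain $X$ with nondegenerate boundary be symplectically embedded in $M=\F_r$. Let $J_+$ be an admissible almost complex structure on $M\setminus X$. A nonconstant $J_+$-curve $C$ has a class $[C]\in H_2(M,X)=H_2(M)$. The number $\omega[C]$ exceeds the total action of its ends. In particular $c_1[C]\ge1$.

\begin{prop}\label{prop:criterion}
Let $c_1(A)=k+1$ and $N_{M,A}\ne0$, and let $\lambda:H_2(M)\to\R$ be linear. Suppose that, whenever $A=\sum\kappa_i[C_i]$ with integers $\kappa_i\ge1$ and simple $J_+$-curves $C_i$, we have
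\begin{equation}\label{eq:crit}
\lambda[C_i]\ge0,\qquad\lambda[C_i]\ge\A(\gamma)\ \text{ for each individual end $\gamma$ of $C_i$}.
\end{equation}
Then $\gt_k(X\times\C^N)\le\lambda(A)$ for all $N\ge0$.
\end{prop}

\begin{proof}
By scaling, it suffices to bound $\gt_k(W)$ for a nondegenerate Liouville domain $W$ in $\operatorname{Int}X\times\C^N$. By compactness, $W$ embeds in $\operatorname{Int}X\times\TT$ for a large flat $2N$-torus $\TT$.

The product $M\times\TT$ is semipositive, and $N_{M\times\TT,A}=N_{M,A}$. Indeed, for a product structure and a product divisor, all constrained spheres lie in one slice $M\times\{pt\}$. The linearized operator normal to this slice is $\bar\partial$ on sections of a trivial bundle which vanish at the marked point. This is a complex linear isomorphism.

Fix $(p,D)$ and any admissible $J$ on $W$. Extend $J$ to $M\times\TT$ so that it equals $J_+\oplus J_\TT$ outside $X\times\TT$. Stretch the neck along both $\partial W$ and $\partial X\times\TT$. The second hypersurface is stable Hamiltonian and Morse--Bott, so SFT compactness applies. For every neck length there is a possibly nodal constrained sphere in class $A$, so we obtain a limiting building of genus zero. Its top components, those in $(M\setminus X)\times\TT$, have constant projection to $\TT$ by removal of singularities. So the nonconstant ones are $\kappa_i$-fold covers of simple $J_+$-curves $C_i$, with $A=\sum\kappa_i[C_i]$.

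Delete the top components, and let $B$ be the connected part of the remainder which contains the marked point. Since the genus is zero, distinct ends of $B$ are attached to distinct top components. An end attached to the $i$th one has action at most $\kappa_i\lambda[C_i]$. By \eqref{eq:crit}, the ends of $B$ thus have total action at most $\lambda(A)$.

The projection of $B$ to $\TT$ extends to a sphere, so it has zero area. By Stokes' theorem the total energy of $B$ is therefore at most $\lambda(A)$. Every component has nonnegative energy, and by (F2) the components of $B$ in $W$ contain a $k$-configuration. As $J$ was arbitrary, $\gt_k(W)\le\lambda(A)$.
\end{proof}

\subsection{Three holomorphic planes}

Let $V_1\preceq V_2\preceq V_3$ be points of $\partial_+\Om$. For $i=1,2$, let $K_i$ be the rectangle $[0,x(V_{i+1})]\times[0,y(V_i)]$, possibly intersected with a half-plane $\{\ell_s\le t\}$ which contains $[V_i,V_{i+1}]$. Then
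\[
\Om\subset\{x\le x(V_1)\}\cup K_1\cup K_2\cup\{y\le y(V_3)\}.
\]
We call the profile of the right-hand side a \textbf{staircase}. It comes down a vertical ray to $V_1$, follows $\partial K_1$ to $V_2$ and $\partial K_2$ to $V_3$, and leaves along a horizontal ray. We include edges of length zero so that the slope increases from $0$ to $\infty$ at each $V_i$, and decreases from $\infty$ to $0$ along each $\partial K_i$.

Let $r\in\{0,1\}$, and let $s\ge0$ have the same parity. Choose points $\gamma_1\prec\gamma_2\prec\gamma_3$ of the lift with slopes $(s_1,s_2,s_3)=(1,r,s)$, and view them as orbits of classes $(1,s_i)$. If $s_i=0$, we also admit orbits of class $(m,0)$ at $\gamma_i$.

\begin{lemma}\label{lem:planes}
There are a nondegenerate star-shaped domain $X\supset X_\Om$, approximating the staircase as closely as desired, an embedding of $X$ in a sufficiently large $\F_r$, and a structure $J_+$ with the following properties.
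\begin{enumerate}
\item[(a)] There are $J_+$-planes $\Sigma_i$, asymptotic to $\gamma_i$, with classes $F,S_r,S_s$ in this order. If $r=s=1$, we may instead arrange that the classes are $S_1,F,S_1$ and that $E$ is holomorphic and disjoint from $X$.
\item[(b)] Let $C$ be any other simple $J_+$-curve with $c_1[C]\le k+1$. Then $[C]\cdot[\Sigma_i]\ge0$. Each end of $C$ is close to an orbit $\gamma$ of the staircase, of the same class $v$, such that
\[
|v|\le c_1[C],\qquad
[C]\cdot[\Sigma_i]\ge\begin{cases}v_2&\text{if }\gamma\preceq\gamma_i,\\ s_iv_1&\text{if }\gamma\succeq\gamma_i.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the staircase slightly in the direction $(1,1)$ and round it. Tilt its two rays so little that the axis orbits have $\cz>2k+1$. Keep a point of slope $0$ wherever $s_i=0$. This gives a smooth toric domain $X\supset X_\Om$ with Reeb orbits $\gamma_i$.

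\emph{The link.} A linear knot of class $(1,s_i)$ on any of the tori in $S^3$ is transverse to the contact structure. Move the torus of $\gamma_1$ down to the circle $\{z_1=0\}$, that of $\gamma_3$ down to $\{z_2=0\}$, and that of $\gamma_2$ to $\{|z_1|=|z_2|\}$. This is a transverse isotopy, since $\gamma_1$ and $\gamma_3$ wind once along the respective circles. If $r=0$, it ends at the link of the cone
\[
\{z_1=0\}\cup\{z_2=|z_1|\}\cup\{z_2=0\}.
\]
If $r=1$, it ends at three Hopf fibers, and we can continue to any other ordered triple of Hopf fibers.

Extend the isotopy to a contact isotopy \cite[Thm.~2.6.12]{Gei}, lift it to $\C^2\setminus\{0\}$, and cut off its Hamiltonian near the origin. We obtain a symplectomorphism which takes $X$ to a star-shaped domain and the $\gamma_i$ into the standard cone. Near $\partial X$ it preserves the Liouville form.

\emph{Closing up the cone.} In $\F_1$ take a point off $E$. Take the fiber and smooth sections of classes $S_1$ and $S_s$ through that point, pairwise transverse there. In a Darboux chart which is complex linear to first order, flatten them to their tangent lines near the point by a $C^1$-small change.

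In $\F_0=(\C\cup\infty)^2$ take the fiber $\{z_1=0\}$ and the graphs
\[
z_2=\psi(|z_1|),\qquad z_2=\chi(|z_1|)\,z_1^{s/2},
\]
replacing the last by $z_2=0$ if $s=0$. Here $\chi$ is nondecreasing, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. The function $\psi$ is nondecreasing, equals the identity near $0$, and is a constant greater than $2^{s/2}$ on $[1,\infty)$. Both maps have nonnegative Jacobian, so their graphs are symplectic away from the origin. In a Darboux chart given by the same radial rescaling of both factors, the three surfaces form the cone above.

In either case the surfaces are holomorphic near all their intersections other than the vertex of the cone. Scale up $\F_r$ until $X$ fits in the conical part of the chart, and remove $X$. This leaves three embedded symplectic disks, which are trivial cylinders near $\partial X$.

Now make $\partial X$ nondegenerate as in \S\ref{ss:orbits}, keeping the $\gamma_i$. As the action bound, take the area of a class with $c_1=k+1$. Next to a point of slope $0$ the slope may become slightly negative, but for a small perturbation this creates no orbits of negative slope below the bound. Choose an admissible $J_+$ which makes the disks holomorphic, as well as $E$ when $r=1$, and which is generic away from these surfaces. This proves (a).

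\emph{Intersections.} The curve $C$ meets $\Sigma_i$ in finitely many points \cite{Sief}, all positive. The number $[C]\cdot[\Sigma_i]$ is their count plus the linking number of $\gamma_i$ with a slice of $C$ far down the negative end. An end which does not cover $\gamma_i$ contributes $v_2$ or $s_iv_1$, by \eqref{eq:lk}. On the torus of $\gamma_i$ these two numbers agree. An end which covers $\gamma_i$ winds around it at least $\lceil\cz/2\rceil\ge0$ times in the torus framing \cite{HWZ}, so it contributes at least the same amount. All contributions are nonnegative, and the intersection inequalities follow.

\emph{Index.} Suppose $C$ has $q\ge1$ ends. By genericity (see \cite{Wen}) its index $q-2+2c_1[C]-\sum\cz$ is nonnegative. Every end has $\cz\ge1$, so every end has $\cz\le2c_1[C]-1\le2k+1$. This excludes the axis orbits. Since $\cz\ge2|v|-1$, it also gives $|v|\le c_1[C]$.
\end{proof}

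Below we compute actions on the staircase itself. The actions on $\partial X$ differ from these by an arbitrarily small $\eta>0$. This error is absorbed by replacing $\lambda$ with $\lambda+\eta c_1$ and letting $\eta\to0$.

\subsection{Section classes}

\begin{prop}\label{prop:section}
Let $\varphi\ge c$, $s\ge0$, and $P_0\preceq P\preceq P'$ with $y(P)\ge\varphi/2\ge y(P')$. Suppose that
\[
n\ \ge\ \max\Big\{c+\tfrac s2\varphi,\ \ \ell_{s-1}(P)+\varphi,\ \ \max_{[P,P']}\ell_s,\ \ \ell_{s+1}(P')\Big\}.
\]
Then $\gt_k(X_\Om\times\C^N)\le n+i\varphi$ for $k=s+1+2i$ with $i\ge0$.
\end{prop}

\begin{proof}
Use the staircase with $(V_1,V_2,V_3)=(P_0,P,P')$, where $K_1$ is the full rectangle and $K_2$ is cut by $\{\ell_s\le n\}$. On both we have $y\le y_0\le\varphi$. Put $\gamma_1$ at $P_0$, $\gamma_2$ on $\partial K_1$ and $\gamma_3$ on $\partial K_2$, and apply Lemma~\ref{lem:planes}. Let $A=S_s+iF$, $\lambda(F)=\varphi$ and $\lambda(S_s)=n$. We verify \eqref{eq:crit}.

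First,
\begin{equation}\label{eq:Sr}
x(P)+r\varphi\le n-\tfrac{s-r}2\varphi=\lambda(S_r).
\end{equation}
For $s=0$ this is $\ell_0(P)\le n$. For $s\ge1$ it follows from $x(P)+\frac{s+1}2\varphi\le\ell_{s-1}(P)+\varphi\le n$. So the three planes satisfy \eqref{eq:crit}.

Let $C$ be another curve in a decomposition of $A$, and put $w=c_1[C]\ge1$. All curves in the decomposition meet $F$ nonnegatively, and $A\cdot F=1$. Hence $[C]\cdot F\in\{0,1\}$. If it is $0$, then $C$ has no ends by Lemma~\ref{lem:planes}(b), and $\lambda[C]=w\varphi/2>0$. Suppose it is $1$, and put $\alpha=[C]\cdot S_r$ and $\beta=[C]\cdot S_s$. Then
\[
\lambda[C]=\lambda(S_r)+(\alpha-r)\varphi=n+(\beta-s)\varphi=n+\tfrac12(w-s-2)\varphi .
\]
This is nonnegative by \eqref{eq:Sr}, because $\alpha\ge0$. Let $\gamma$ be an end of $C$. Intersecting with $\Sigma_1$ shows that its class is $(m,1)$ if $\gamma\preceq\gamma_1$ and $(1,m)$ otherwise. In both cases $m\le w-1$. There are four possible positions.
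\begin{itemize}
\item If $\gamma\preceq\gamma_1$, then $\gamma$ lies at $P_0$. So $\A(\gamma)=c+(m-1)x_0\le c+\frac12(w-2)\varphi\le\lambda[C]$.
\item If $\gamma_1\prec\gamma\preceq\gamma_2$, then $m\le\alpha$. So $\A(\gamma)\le x(P)+\alpha\varphi\le\lambda[C]$ by \eqref{eq:Sr}.
\item If $\gamma_2\prec\gamma\preceq\gamma_3$, then $\alpha\ge r$ and $m\le\beta$. On the remaining part of $\partial K_1$ we have $m\le r\le\alpha$, and the previous estimate applies. At $P$ with $m\le s-1$, we have
\[
\A(\gamma)\le n-\varphi-\tfrac12(s-1-m)\varphi=n+\tfrac12(m-s-1)\varphi\le\lambda[C].
\]
Otherwise $\gamma$ lies over $K_2$ and $m\ge s$. Then $\A(\gamma)\le n+(m-s)\varphi\le\lambda[C]$.
\item If $\gamma_3\prec\gamma$, then $\beta\ge s$, so $\lambda[C]\ge n$. The action is at most $n$ unless $\gamma$ lies at $P'$ with $m>s+1$. In that case $\A(\gamma)\le n+\frac12(m-s-1)\varphi\le\lambda[C]$.
\end{itemize}
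Proposition~\ref{prop:criterion} now gives the result.
\end{proof}

\subsection{Classes of higher degree}

\begin{prop}\label{prop:lines}
If $i\ge0$, $j\ge1$ and $2i+3j=k+1$, then $\gt_k(X_\Om\times\C^N)\le ic+jn_1$.
\end{prop}

\begin{proof}
Let $P\preceq P_0\preceq P'$ realize $n_1$. Use the staircase through these three points, with both $K_1$ and $K_2$ cut by $\{\ell_1\le n_1\}$. Put orbits $\gamma_1,\gamma_2,\gamma_3$ of class $(1,1)$ on $\partial K_1$, at $P_0$, and on $\partial K_2$. Apply Lemma~\ref{lem:planes} with the classes $S_1,F,S_1$. Let $A=jS_1+iF$, $\lambda(F)=c$ and $\lambda(S_1)=n_1$. The three planes satisfy \eqref{eq:crit}. So does $E$, since $\lambda(E)=n_1-c\ge0$.

Any other curve $C$ in a decomposition of $A$ has class $dS_1+mF$, where $d=[C]\cdot F\ge0$ and $m=[C]\cdot E\ge0$. So $\lambda[C]=dn_1+mc\ge0$. Let $\gamma$ be an end of $C$, of class $v$. We have $x(P)\le x_0\le c/2$ and $y(P')\le c/2$, so the two sides of $\gamma_2$ play symmetric roles. Assume $\gamma\succeq\gamma_2$. Then $v_1\le d$.

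If $\gamma\preceq\gamma_3$, then $v_2\le d+m$. Since $\ell_1\le n_1$ and $y\le c$ on $K_2$, we get $\A(\gamma)\le dn_1+mc$. If $\gamma$ lies on $\partial K_2$ after $\gamma_3$, then $v_2\le v_1$, so $\A(\gamma)\le dn_1$. Finally, let $\gamma$ lie at $P'=(x',y')$. Since $x'\ge y'$ and $|v|\le3d+2m$,
\[
\A(\gamma)=v_1(x'-y')+|v|y'\le d\,\ell_2(P')+2my'\le dn_1+mc .
\]
So Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in \S\ref{sec:lower}. Proposition~\ref{prop:lines} gives the upper bounds (i), and (ii) for $s=1$. For (ii) with $s\ne1$, apply Proposition~\ref{prop:section} with $\varphi=c$ and $n=n_s$. Its hypotheses hold by Lemma~\ref{lem:basic}.

For (iii), let $P\succeq P_0$ realize $z_k$, and let $s\in\{0,1\}$ have the parity of $k-1$. Apply Proposition~\ref{prop:section} with $P'=P$, $\varphi=2y(P)$ and $n=\ell_{s+1}(P)$. The resulting bound is $n+i\varphi=\ell_k(P)=z_k$.
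\end{proof}

\section{Concave domains and unions of polydisks}

We now derive the remaining statements of the introduction from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Scale so that $c=1$. Then $\gt_1=1$ and $\gt_2=\min(n_1,z_2)$, with $z_2\ge3/2$. If $\gt_2<3/2$, then $\gt_2=n_1$. By Lemma~\ref{lem:basic}, for $k\ne1,3$ the minimum in the theorem is then attained in (i) and equals $\rho_{n_1}(k+1)$. Otherwise $n_1\ge3/2$, and
\[
\tfrac{k+1}2\le\gt_k\le\tfrac{k-1}2+\max(n_0,n_1).
\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Scale so that $c=1$. Choose minimizers $P_j$ of $\ell_j$ for $j\ge1$, with $P_0=P_1\preceq P_2\preceq\cdots$. By concavity, the maximum of any $\ell_s$ on a subarc is attained at an endpoint. Let $G$ be the maximum in (ii). Put $T=G-(k+1)/2$ and $t_j=T+(j+1)/2$. Then $f_j\le t_j$ for $1\le j\le k$ with $j\equiv k\pmod2$, with equality for some $j$.

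We first show that $G_k(\Om)\le G$ whenever $T\ge0$. If $P_k$ is high, then $z_k=f_k\le G$. Otherwise take the least $j\ge2$ with $j\equiv k\pmod 2$ such that $P_j$ is not high. The pair $(P_{j-2},P_j)$ gives $n_{j-1}\le t_j$; for $j=2$ this uses $2x_0+y_0\le3/2\le t_2$. Hence $G_k(\Om)\le G$.

In case (ii) we have $f_2=c_2>3/2$, since $2x_0+y_0\le3/2$. So $T\ge0$ and $n_1>3/2$. If $T=0$, then $G_k(\Om)\ge G$ by Lemma~\ref{lem:basic}. Otherwise $f_j=t_j$ for some $2\le j\le k$ with $j\equiv k\pmod2$. Then $\ell_m\ge t_m$ at high points if $m\ge j$, and at low points if $m\le j$. Therefore $z_k\ge G$, $n_1\ge t_2$, and $n_s\ge t_{s+1}$ for $s\equiv k-1\pmod2$. So again $G_k(\Om)\ge G$.

In case (i), a minimizer of $2x+y$ has $x\le c_2-1\le1/2$, and a minimizer of $\ell_2$ has $y\le1/2$. This pair shows that $n_1=c_2$. The formula follows for $k\ne1,3$ as in the previous proof, and it is clear for $k=1$. For $k=3$ we have $f_3\le2f_2-f_1\le2$, so $T=0$. Then $G_3(\Om)=2$ by the second paragraph and Lemma~\ref{lem:basic}.
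\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here $P_0=(w,h)$ and $c=w+h$, and all low points lie on $\{x=a\}$. So $n_0=a$ and $z_k=\min(w+kh,\,a+kc/2)$. An arc from a high point to a low point either contains $(a,h)$ or starts on $\{x=a\}$. In both cases we get $n_s\ge a+h+(s-1)c/2$ for $s\ge1$. The pair $(P_0,(a,0))$ shows that $n_1=a+h$. Finally, $2n_1\ge n_0+2c\ge3c$. So the minimum in Theorem~\ref{thm:main} is attained by $w+kh$, or by $ic+n_0$ for odd $k$, or by $ic+n_1$ for even $k$.
\end{proof}

\end{document}
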